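\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{braket}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mB}{{\mathcal B}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mW}{{\mathcal W}}
\newcommand{\onev}{\vec{\bf 1}}
\newcommand{\be}{{\bf e}}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{Distilling $T$ Gates at Fixed Noise with Three Inputs per Output}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

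\begin{abstract}
We show that for every $\eta>0$ there is a threshold $p_0>0$ such that qubit $T$ states with any fixed error probability $p\le p_0$ can be distilled to arbitrary accuracy using at most $3+\eta$ inputs per output.
Thus the asymptotic distillation rate of weakly noisy $T$ states is at least $1/3-o(1)$.
The protocol is a single round of a binary triorthogonal code, with no postselection.
The code has rate close to $1/3$ and corrects a constant fraction of random errors, with a polynomial time decoder whose failure probability is stretched exponentially small in the block length.
The classical ingredient is a nearly self-dual binary code that stays self-orthogonal when weighted by any word of a second code of linear dimension.
We construct both codes from torsion points of Drinfeld modules of high rank.
Controlled-$S$ and Toffoli states of arbitrary accuracy are obtained from $9+\eta$ and $12+\eta$ noisy $T$ states each.
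\end{abstract}

\section{Introduction}

In magic state distillation~\cite{BK}, one has perfect stabilizer operations and a supply of noisy copies of $\ket T=T\ket+$, and one wants to produce fewer copies of higher quality.
Suppose each input has infidelity $p$.
The {\bf distillation rate} $R(p)$ is the supremum of $\liminf k/n$ over sequences of protocols that turn $n\to\infty$ inputs into a state whose trace distance from $\ket T^{\otimes k}$ tends to zero.
The order of limits matters: $p$ stays fixed while the output error goes to zero.

The triorthogonal codes of Bravyi and Haah~\cite{BH} reduce the error to second order with about three inputs per output.
Protocols of order $d$ use about $d$ inputs per output~\cite{Jones,HHPW}.
Haah and Hastings~\cite{HH} gave random triorthogonal codes whose efficiency exponent $\gamma=\log(n/k)/\log d$ tends to $1$, as well as protocols of order $d$ that use about $3d$ noisy $T$ states per Toffoli state.
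The exponent was then brought below $1$~\cite{sublog}.
In all of these protocols the cost per output diverges with the target accuracy.

Wills, Hsieh, and Yamasaki~\cite{WHY} obtained a constant cost by using one large algebraic geometry code and correcting errors instead of postselecting.
Related codes with transversal $CCZ$ appear in Refs.~\cite{GG,Nguyen}.
San-Jos\'e~\cite{SJ} has since constructed asymptotically good binary triorthogonal codes, which distill $T$ states directly at a positive rate; see also Ref.~\cite{LWC}.
These constructions start over an extension field of $\FF_2$, and the conversion to bits costs a factor that remains as $p\to0$.
The constants can be large: Ref.~\cite{ET} finds that a protocol with zero asymptotic rate outperforms an instance of Ref.~\cite{WHY} down to output errors near $10^{-350}$.
In the other direction, Wills~\cite{Wills} has constructed codes with transversal $T$, any rate below $1/3$, and distance $2^{\Theta(\sqrt{\log n})}$.
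A sublinear distance does not by itself bound $R(p)$, since a typical input contains $pn$ errors and concatenation multiplies the rates.

Here we obtain a rate close to $1/3$ together with a threshold that does not depend on the block length.
Our main result, Theorem~\ref{main} and Corollary~\ref{rate}, is that
\begin{align}
\label{intro}
R(p)\ \ge\ \frac13-O\left(\frac{(\log\log(1/p))^{5/4}}{(\log(1/p))^{1/4}}\right)\qquad(p\to0).
\end{align}
So, for weak noise, removing the error entirely costs hardly more than one round of second order distillation by the codes of Ref.~\cite{BH}.
To our knowledge, every earlier protocol with vanishing error at fixed $p$ has a rate bounded away from $1/3$.

In Section~\ref{pairs} we reduce the problem to finding two binary codes of length $N$: a check code $\mA$ whose syndrome locates random errors, and a partner $\mD$ of rate nearly $1/2$ that is self-orthogonal when weighted by words of $\mA$.
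Reed-Muller codes supply such orthogonality, but only when $\mA$ has vanishing rate, whereas locating $pN$ errors requires $\dim\mA=\Omega(N)$.
Section~\ref{review} reviews the algebra that we use instead.
We construct $\mA$ in Section~\ref{check} and $\mD$ in Section~\ref{partner}, by evaluating functions on two different varieties at the same set of points.
Section~\ref{protocols} gives the protocols.

The evaluation points are supersingular points of a modular variety.
Such points are classical in the theory of codes from curves.
Ref.~\cite{BBGS} uses curves of Drinfeld modules of higher rank, closely related to the curves in our Lemma~\ref{ortho}, and Ref.~\cite{Maeda} constructs good codes from Siegel modular varieties in large characteristic.
Our additional difficulty is that the codes must be binary, so we must control a function and all of its Frobenius twists at once.

Throughout, $T=\mathrm{diag}(1,e^{i\pi/4})$ and $S=T^2$.

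\section{Triorthogonal Matrices from Pairs of Codes}
\label{pairs}

\subsection{Definitions}

We follow the notation of Ref.~\cite{HH}.
The entrywise product of vectors is $x\wedge y$, the span of all such products from two codes is $\mA\wedge\mB$, and $\onev$ is the all-ones vector.
A binary code is {\bf even} if it is orthogonal to $\onev$.
The {\bf $\mA$-syndrome} of a vector $\be$ is the linear function $a\mapsto a\cdot\be$ on $\mA$.

A binary matrix with $n$ columns is {\bf triorthogonal} if any two distinct rows, and any three distinct rows, have even overlap.
It defines a CSS code in which the $k$ rows of odd weight are logical $X$ operators and the rows of even weight are $X$-stabilizers.
On this code, $T^{\otimes n}$ followed by a diagonal Clifford operator acts as logical $T^{\otimes k}$~\cite{BH}.

\subsection{Doubling and Puncturing}

The next lemma is a variant of the doubling construction~\cite{BM,JA} followed by puncturing~\cite{HH}.
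Its orthogonality hypothesis is of the kind that characterizes CSS-T codes~\cite{CSST}.

\begin{lemma}
\label{double}
Let $\Omega$ be a set of size $N$, and let $\mA,\mD\subseteq\FF_2^\Omega$ be codes containing $\onev$ such that $\mA^{\wedge5}\wedge\mD^{\wedge2}$ is even.
Suppose $\mA^\perp$ has distance at least $L$, and $N(1-1/m)^{L-1}<1$ for some $m\ge2$.
Then there is a triorthogonal code of distance at least $L$ with
\[
k\ge(1-1/m)\dim\mD-1,\qquad n=2N-k,
\]
whose qubits are labeled by one copy of $\Omega$ and one copy of a subset of $\Omega$.

Further, let $\mE$ be a family of subsets of $\Omega$ that is closed under taking subsets, and suppose some decoder recovers every vector with support in $\mE$ from its $\mA$-syndrome.
Then every $Z$ error $(\be,\be')$ with both supports in $\mE$ is recovered from its syndrome by linear algebra and at most $N+1$ calls to that decoder.
\end{lemma}
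\begin{proof}
Put $\mB=\mA\wedge\mD$ and $\mC=\mA\wedge\mB$.
Then $\mA,\mD\subseteq\mB\subseteq\mC$, and $\mA\wedge\mC\wedge\mC$ is even.

Let $I$ be an information set of $\mB$, with systematic basis $\{b_i\}_{i\in I}$.
On $\mB$, each coordinate $P\notin I$ is a sum of coordinates in $I$.
This sum has at least $L-1$ terms because $\mB^\perp\subseteq\mA^\perp$.
A random subset $I_0\subseteq I$ of size $\lceil|I|/m\rceil$ misses all of these terms with probability at most $(1-1/m)^{L-1}$.
We can therefore fix $I_0$ so that this happens for no $P$.
With $K=I\setminus I_0$, it follows that
\begin{align}
\label{closed}
\text{for each $P\notin K$, some $b\in\mB$ vanishes on $K$ and has $b_P=1$.}
\end{align}

Write $\bar c$ for the restriction of $c$ to $\Omega\setminus K$, and consider the vectors $(c+a,\bar c)$ with $c\in\mC$ and $a\in\mA$.
In the overlap of three such vectors, every term that contains a factor from $\mA$ is even.
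So, modulo $2$, the overlap is
\begin{align}
\label{triple}
\sum_{P\in\Omega}c_Pc'_Pc''_P+\sum_{P\notin K}c_Pc'_Pc''_P=\sum_{P\in K}c_Pc'_Pc''_P .
\end{align}
Take $(b_i,\bar b_i)$ for $i\in K$ as logical rows.
As stabilizer rows take a basis of the span of all $(a,0)$ with $a\in\mA$ and all $(c,\bar c)$ with $c\in\mC$ vanishing on $K$.
By Eq.~\eqref{triple}, in which vectors may be repeated, this matrix is triorthogonal with $k=|K|$.

The stabilizers $(a,0)$ give the $\mA$-syndrome of $\be$, and hence $\be$.
The other stabilizers then give $c\cdot\be'$ for every $c\in\mC$ vanishing on $K$.
For $b$ as in Eq.~\eqref{closed}, taking $c=a\wedge b$ gives the $\mA$-syndrome of $b\wedge\be'$.
The support of this vector is in $\mE$, so we recover it and read off $\be'_P$.
The same steps show that an error of weight less than $L$ with zero syndrome is zero.
\end{proof}

\subsection{Descent to a Binary Code}

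We will first find the partner code over a small extension field.
The following lemma makes it binary, using the leading coefficient idea from Springer's theorem on extensions of odd degree~\cite{Springer}.

\begin{lemma}
\label{descent}
Let $s$ be odd, and let $\mA'\subseteq\FF_2^N$ and $\mH\subseteq\FF_{2^s}^N$ be linear codes containing $\onev$.
Suppose $\dim_{\FF_{2^s}}\mH\ge(\frac12-\epsilon)N$ and $\sum_Pa_Pc_Pc'_P=0$ for all $a\in\mA'$ and $c,c'\in\mH$.
Then there is a binary code $\mD\ni\onev$ such that $\mA'\wedge\mD^{\wedge2}$ is even and $\dim\mD\ge(\frac12-s\epsilon)N$.
\end{lemma}
\begin{proof}
Write $s=2r+1$ and $\FF_{2^s}=\FF_2(\alpha)$.
For $0\le i\le2r$, let $\mD_i$ be the space of binary vectors $c_i$ such that $c_0+c_1\alpha+\cdots+c_i\alpha^i\in\mH$ for some binary vectors $c_0,\ldots,c_{i-1}$.
Then $\sum_i\dim\mD_i=s\dim\mH$.

Apply the hypothesis to words of degree at most $i$ and at most $2r-i$ in $\alpha$.
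It says that a binary polynomial of degree at most $2r$ vanishes at $\alpha$, so its coefficient of $\alpha^{2r}$ is zero.
Thus $\mA'\wedge\mD_i\wedge\mD_{2r-i}$ is even, and in particular $\dim\mD_i+\dim\mD_{2r-i}\le N$.
So $\mD=\mD_r$ has dimension at least $s(\frac12-\epsilon)N-rN=(\frac12-s\epsilon)N$.
It contains $\onev$ because $\alpha^r\onev\in\mH$.
\end{proof}

\section{Review of Drinfeld Modules and the Cartier Operator}
\label{review}

Let $\FF$ be an algebraic closure of $\FF_2$.
Fix an integer $m\ge16$, and set
\begin{align}
\label{param}
w=3m,\qquad q=2^b\ \text{with $b$ odd and $m^4\le q<4m^4$},\qquad Q=q^w .
\end{align}
These parameters determine the rate and the threshold.
The length is determined by a monic irreducible polynomial $\ell\in\FF_q[t]$ of degree at least $2$.
Let $L=q^{\deg\ell}$ be the size of the field $\FF_q[t]/\ell$, and let
\[
V=(\FF_q[t]/\ell)^w,\qquad\Gamma=GL_w(\FF_q[t]/\ell),\qquad N=|\Gamma| .
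\]
Note that $L^{w^2}/4\le N\le L^{w^2}$, and that $t$ acts invertibly on $V$.
A {\bf submodule} of $V$ means a subspace over $\FF_q[t]/\ell$.

\subsection{Level Structures}

We consider the Drinfeld modules~\cite{Drinfeld} given by the $\FF_q$-linear polynomials
\begin{align}
\phi(x)=g_1x^q+g_2x^{q^2}+\cdots+g_{w-1}x^{q^{w-1}}+x^{Q},
\end{align}
and we set $g_w=1$.
A {\bf level structure} on $\phi$ is an $\FF_q$-linear map $v\mapsto x_v$ on $V$ such that $x_{tv}=\phi(x_v)$, and such that $x_v$ has an inverse $y_v$ whenever $v\neq0$.
Let $\mO_X$ be the $\FF$-algebra with generators $g_i,x_v,y_v$ and these relations, and let $X$ be its spectrum.

Substituting $\phi$ into $\ell$, with composition as the product, gives a monic polynomial $\ell(\phi)$ of degree $L^w$.
Its derivative is the nonzero constant $\ell(0)$.
Its roots form a vector space of dimension $w$ over $\FF_q[t]/\ell$, and a level structure is an isomorphism from $V$ to this space.
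Hence $\mO_X$ is a finite \'etale Galois algebra over $\FF[g_1,\ldots,g_{w-1}]$ with group $\Gamma$.
It does not matter whether $X$ is connected.
We have
\begin{align}
\label{factor}
\ell(\phi)(x)=\ell(0)\,x\prod_{v\ne0}(1+y_vx).
\end{align}
Comparing leading coefficients shows that the $g_i$ and $y_v$ alone generate $\mO_X$.

Our codes are indexed by the set $\Omega$ of points of $X$ with $g_1=\cdots=g_{w-1}=0$.
Explicitly,
\[
\Omega=\{P:V\to\FF\ \text{injective and $\FF_q$-linear, with } P(tv)=P(v)^Q\}.
\]
The group $\Gamma$ acts simply transitively on $\Omega$, so $|\Omega|=N$.

A {\bf valued point} of an $\FF$-algebra is a homomorphism of $\FF$-algebras to an algebraically closed field $F$ that is complete for a nontrivial non-archimedean absolute value.
Any non-archimedean valued field embeds in such an $F$.
We write $|f|$ for the absolute value of the image of $f$.

To treat points at infinity we use reciprocals of torsion points, as in Ref.~\cite{Pink}.
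Let $h$ be a new variable of degree $1$, and let $\mathcal R\subseteq\mO_X[h]$ be the graded $\FF$-algebra generated by
\[
h,\qquad G_i=g_ih^{q^i-1}\quad(1\le i\le w),\qquad Y_v=y_vh\quad(v\neq0).
\]
It has Krull dimension $w$, since $h$ is not a zero divisor and $\mathcal R[h^{-1}]=\mO_X[h,h^{-1}]$.
In $\mathcal R$ we have $Y_{cv}=c^{-1}Y_v$ for $c\in\FF_q^\times$, and
\[
Y_vY_{v'}=Y_{v+v'}(Y_v+Y_{v'})\quad(v\ne v'),\qquad Y_v^Q=Y_{tv}\sum_{i=1}^wG_iY_v^{Q-q^i}.
\]
So, under any homomorphism from $\mathcal R$ to a field,
\begin{align}
\label{submodule}
\{0\}\cup\{v:Y_v\ne0\}\ \text{is a submodule, and $v\mapsto1/Y_v$, $0\mapsto 0$ is additive on it.}
\end{align}
At a valued point of $\mathcal R$, put $M=\max_{1\le i\le w}|G_i|^{1/(q^i-1)}$.
A valued point of $\mO_X$ gives one of $\mathcal R$ by setting $h=1$, and then $M\ge1$.

\begin{lemma}
\label{size}
At a valued point of $\mathcal R$ we have $\max_v|Y_v|=M$, and if $M>0$ then $\{0\}\cup\{v:|Y_v|=M\}$ is a submodule.
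At a valued point of $\mO_X$ we have $M^{-1}\le|x_v|\le M$ for all $v\ne0$.
\end{lemma}
\begin{proof}
Let $\Phi(x)=\sum_iG_ix^{q^i}$.
By Eq.~\eqref{factor}, $\ell(\Phi)(x)=\ell(0)x\prod_{v\neq 0}(1+Y_vx)$.
If $M=0$, this forces all $Y_v=0$.
Otherwise, use the grading to rescale so that $M=1$.
Then $\Phi$ has integral coefficients and its reduction has degree at least $q$.
So $\ell(\Phi)$ has integral coefficients and its reduction has degree greater than $1$.
By Gauss's lemma all $|Y_v|\le1$, with equality for some $v$.
Applying Eq.~\eqref{submodule} to the residue field gives the submodule.

It remains to bound $|x_v|$ from above.
If $|x|>M\ge1$ then $|\phi(x)|=|x|^Q>|x|$, so $x$ has an infinite orbit under $\phi$.
The orbit of $x_v$ is finite.
\end{proof}

\subsection{The Cartier Operator}

Let $\mO$ be any finite \'etale Galois algebra of rank $N$ over $\FF[u_1,\ldots,u_r]$.
It is reduced and faithfully flat, and it contains $N$ elements that are linearly independent over $\FF[u]$.
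The derivations $\partial_i=\partial/\partial u_i$ extend uniquely to $\mO$.
They commute, and $\partial_i^2=0$.

Call $z_1,\ldots,z_r\in\mO$ {\bf coordinates} if $\det(\partial_iz_j)$ is invertible.
A standard property of \'etale maps is that the monomials $z^\beta$ with $0\le\beta_i<2^e$ then form a basis of $\mO$ over its subring of $2^e$-th powers.
In particular, each $f\in\mO$ can be written uniquely as
\begin{align}
\label{expand}
f=\sum_{0\le\beta_i<2^e}u^\beta f_\beta^{2^e}.
\end{align}
The {\bf Cartier operator} is defined by $(\Car f)^2=\partial_1\cdots\partial_rf$.
Its iterate $\Car^ef$ is the element $f_\beta$ with every $\beta_i=2^e-1$.
The operator roughly halves the growth of a function, so it lets us pass from functions of large degree, which are easy to count, to functions of small degree.

\begin{lemma}
\label{tools}
\begin{enumerate}
\item[(a)] Let $z_1,\ldots,z_r$ be coordinates, and let $U,U'\subseteq\mO$ be $\FF$-subspaces such that $\Car^e(z^\beta U)\subseteq U'$ whenever $0\le\beta_i<2^e$.
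Then $\dim U'\ge2^{-er}\dim U$.
\item[(b)] Fix a valued point with values in $F$, a radius $\rho\in|F^\times|$, and a matrix $c\in GL_r(F)$.
Suppose the point extends to a homomorphism $f\mapsto f(s)$ from $\mO$ to the ring of power series in $s_1,\ldots,s_r$ that converge on the polydisc $|s_j|\le\rho$, with $u(s)=u(0)+cs$.
Then at the given point
\[
|\Car f|^2\le|\det c|^{-1}\rho^{-r}\sup_s|f(s)| .
\]
\item[(c)] Give $\FF(u_1,\ldots,u_r)$ a Gauss absolute value with all $|u_j|\ge1$.
Suppose $f$ lies in the ideal generated by those $u_j$ with $|u_j|\ge B$, and $|f|<B$ at every valued point extending this absolute value.
Then $f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map $f\mapsto(\Car^e(z^\beta f))_\beta$ is semilinear over $\FF$, so it suffices to show that it is injective.
If $f$ is in its kernel, then $\Car^e(f'f)=0$ for all $f'\in\mO$.
Taking $f'=\prod_iu_i^{2^e-1-\beta_i}$ gives $f_\beta=0$ in Eq.~\eqref{expand}.

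(b) The coefficient of $s_1\cdots s_r$ in $f(s)$ is at most $\rho^{-r}\sup|f(s)|$ in absolute value.
By the chain rule and $\partial_i^2=0$, this coefficient is the value of $(\det c)\,\partial_1\cdots\partial_rf$ at the given point.

(c) Let $I\subseteq\FF[u]$ be the ideal generated by the specified variables.
The $i$-th elementary symmetric function $\sigma_i$ of the Galois conjugates of $f$ lies in $\FF[u]\cap I^i\mO=I^i$.
Nonzero elements of $I^i$ have absolute value at least $B^i$, while $|\sigma_i|<B^i$.
So every $\sigma_i$ vanishes, and $f^N=0$.
\end{proof}

\section{The Check Code}
\label{check}

\subsection{Functions of Small Weight}

For $\omega\ge0$ define
\[
W_\omega=\{f\in\mO_X:\ |f|\le M^\omega\ \text{at every valued point}\},
\]
and let $\mW_\omega\subseteq\FF^\Omega$ be its restriction to $\Omega$.
These spaces are $\Gamma$-invariant and increase with $\omega$, and $W_\omega W_{\omega'}\subseteq W_{\omega+\omega'}$.
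We have $1\in W_0$, $g_i\in W_{q^i-1}$, and $x_v,y_v\in W_1$, so every function lies in some $W_\omega$.

The important feature of the next estimate is that the loss is $O(w)$, independently of $q$ and $\ell$.

\begin{lemma}
\label{cartierX}
$\Car W_\omega\subseteq W_{(\omega+3w)/2}$. Hence $\Car^eW_\omega\subseteq W_{2^{-e}\omega+3w}$ for all $e$.
\end{lemma}
\begin{proof}
Fix a valued point with values in $F$.
We will find a polydisc of large volume over which its level structure extends.
Let
\[
\mathcal K=\{x\in F:\ |x|\le M,\ |\phi(x)|\le M\}.
\]
This set contains every $x_v$.
It also contains the disc $|x|\le M^{-1}$, because on that disc
\begin{align}
\label{contract}
|\phi(x)|\le(M|x|)^{q-1}|x| .
\end{align}

First we choose the directions of the polydisc.
Let $\xi_1,\ldots,\xi_w$ be an $\FF_q$-basis of the roots of $\phi(x)+x$.
By Eq.~\eqref{contract}, every nonzero root has absolute value at least $M^{-1}$.
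Let $\zeta_j$ be the $\FF_q$-linear polynomial of degree $q^{w-1}$ with $\zeta_j(\xi_i)=\delta_{ij}$.
Then $1+\zeta_j(x)=\prod_\xi(1+x/\xi)$, where $\xi$ runs over the roots whose $j$-th coordinate is $1$.
So the linear coefficient $\lambda_j=\sum_\xi1/\xi$ of $\zeta_j$ satisfies $|\lambda_j|\le M$.
Comparing roots and linear coefficients,
\begin{align}
\label{AS}
\zeta_j(x)^q+\zeta_j(x)=\lambda_j(\phi(x)+x).
\end{align}
Therefore $\lambda_j$ is the leading coefficient of $\zeta_j^q$, and $|\zeta_j^q|\le M^2$ on $\mathcal K$.

The coefficient matrix of $\zeta_1,\ldots,\zeta_w$ is the inverse of the Moore matrix $(\xi_j^{q^i})_{0\le i<w,\,1\le j\le w}$.
The determinant of the latter equals its own $q$-th power, because $\phi(\xi_j)=\xi_j$, so it has absolute value $1$.
Order the basis so that $|\lambda_w|$ is largest, and put
\[
\theta_j=\zeta_j^q+(\lambda_j/\lambda_w)\zeta_w^q\qquad(1\le j<w).
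\]
These polynomials involve only $x^q,\ldots,x^{q^{w-1}}$ and satisfy $|\theta_j|\le M^2$ on $\mathcal K$.
Their coefficient matrix $c$ has $|\det c|=|\lambda_w|^{-1}\ge M^{-1}$.

Now let $\phi_s=\phi+\sum_js_j\theta_j$ with $|s_j|\le\rho<M^{-3}$.
Since $|\theta_j|\le M^2$ on the disc of radius $M^{-1}$, the coefficient of $x^{q^i}$ in $\theta_j$ is at most $M^{q^i+2}$.
So the coefficient of $x^{q^i}$ in $\phi_s$ is still at most $M^{q^i-1}$, and Eq.~\eqref{contract} holds for $\phi_s$.
The elements $x_v+\delta_v$ satisfy the level structure equation for $\phi_s$ exactly when
\[
\delta_{tv}=\phi_s(\delta_v)+\sum_js_j\theta_j(x_v).
\]
Consider the $\FF_q$-linear maps $v\mapsto\delta_v$ into power series of norm at most $\rho M^2<M^{-1}$ on the polydisc.
As $t$ is invertible on $V$, the last equation asks for a fixed point of a self-map of this complete space.
By Eq.~\eqref{contract} the map is a contraction.
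Its fixed point vanishes at $s=0$, and $x_v+\delta_v$ is invertible for $v\ne0$ because $|x_v|\ge M^{-1}$.

Thus the valued point extends over the polydisc, and $M$ does not increase on it.
For $f\in W_\omega$, Lemma~\ref{tools}(b) with $\rho\to M^{-3}$ gives $|\Car f|^2\le M^{1+3(w-1)+\omega}$.
\end{proof}

\begin{lemma}
\label{dimW}
$\dim\mW_{4w}\ge\kappa N$, where $\kappa=(wQ)^{-w}$.
\end{lemma}
\begin{proof}
Take $v_1,\ldots,v_{w-1}\in V$ independent over $\FF_q$, and put $z_j=x_{tv_j}\in W_1$.
Then $\partial z_j/\partial g_i=x_{v_j}^{q^i}$.
This Moore matrix is invertible at every point of $X$, so the $z_j$ are coordinates.
By Lemma~\ref{cartierX}, $\Car^e(z^\beta W_{2^e})\subseteq W_{4w}$ whenever $0\le\beta_i<2^e$.

Choose $N$ elements of $\mO_X$ that are independent over $\FF[g]$, say all in $W_{\omega_0}$.
Multiplying them by monomials in the $g_i$ with exponents at most $(2^e-\omega_0)/(wQ)$ shows that
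\[
\dim W_{2^e}\ge N\left(\frac{2^e-\omega_0}{wQ}\right)^{w-1}.
\]
Lemma~\ref{tools}(a) with $e\to\infty$ gives $\dim W_{4w}\ge\kappa N$.

Finally, suppose $f\in W_{4w}$ vanishes on $\Omega$, so that it lies in the ideal $(g_1,\ldots,g_{w-1})$.
For the Gauss absolute value with $|g_i|=2^{q^i-1}$ we have $M=2$, and so $|f|\le2^{4w}<2^{q-1}$.
By Lemma~\ref{tools}(c), $f=0$.
\end{proof}

\subsection{Separating Points}

We now show that functions of weight $4w$ take arbitrary values on any fewer than $L$ points.
The first step is that the $Y_v$ span a large space on every curve.
The proof is in the spirit of bounds on torsion in terms of the number of places of bad reduction~\cite{Ghioca}.

\begin{lemma}
\label{curve}
Let $\mathfrak p$ be a homogeneous prime of $\mathcal R$ with $\dim\mathcal R/\mathfrak p\ge2$.
Then the images of the $Y_v$ in $\mathcal R/\mathfrak p$ span a space of dimension at least $L$ over $\FF$.
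\end{lemma}
\begin{proof}
Enlarging $\mathfrak p$, we may assume that $\dim\mathcal R/\mathfrak p=2$.
By Lemma~\ref{size}, the $Y_v$ have no common zero on $\operatorname{Proj}\mathcal R$.
So some $Y_{v_0}$ is nonzero in $\mathcal R/\mathfrak p$, and by Krull's principal ideal theorem the $Y_v$ are not all scalar multiples of it.
Dividing homogeneous elements by powers of $Y_{v_0}$ maps $\mathcal R$ to the function field of the curve $\operatorname{Proj}(\mathcal R/\mathfrak p)$.
Let $V'$ be the submodule in Eq.~\eqref{submodule}.
For $v\in V'$ let $f_v=Y_{v_0}/Y_v$, with $f_0=0$.
The map $v\mapsto f_v$ is additive, $f_{v_0}=1$, and some $f_v$ is not constant.

For each place $c$ of the function field, let $a_c\le b_c$ be the least and greatest values of $\ord_cf_v$ on $V'\setminus\{0\}$.
Call $c$ bad if $a_c<b_c$.
There are finitely many bad places, and at least one.
For $a_c<j\le b_c$, the set $U_{c,j}=\{v\in V':\ord_cf_v\ge j\}$ is a proper subgroup of $V'$.
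The smallest of them, $V_c=U_{c,b_c}$, is a nonzero submodule by Lemma~\ref{size}.

Let $J(v)$ be the number of pairs $(c,j)$ with $v\in U_{c,j}$.
For $v\neq0$,
\[
0=\sum_c\ord_cf_v=\sum_ca_c+J(v).
\]
So $J$ is a constant $J_1$ away from $0$, and $J(0)>J_1$ because the subgroups are proper.
For a nontrivial character $\chi:V'\to\{\pm1\}$ we get $\sum_vJ(v)\chi(v)=J(0)-J_1\ne0$.
Hence $\chi$ is trivial on some $U_{c,j}$, and therefore on $V_c$.
Each $V_c$ has at least $L$ elements, so at most a fraction $1/L$ of all characters are trivial on it.
It follows that there are at least $L$ distinct submodules $V_c$.

List $L$ of them as $V_{c_1},\ldots,V_{c_L}$ in order of nondecreasing dimension.
A vector space over a field of size $L$ is not a union of fewer than $L$ proper subspaces.
So we can choose a nonzero $v_i\in V_{c_i}$ outside $V_{c_1},\ldots,V_{c_{i-1}}$.
At the place $c_i$, the function $1/f_{v_i}$ has smaller order than every $1/f_{v_j}$ with $j>i$.
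Thus $Y_{v_1},\ldots,Y_{v_L}$ are linearly independent modulo $\mathfrak p$.
\end{proof}

The second step separates Frobenius neighborhoods of the points in high weight, and then applies the Cartier operator.
This method is due to Musta\c{t}\u{a} and Schwede~\cite{MS} in the setting of adjoint line bundles.

\begin{lemma}
\label{separate}
Let $Z\subseteq\Omega$ with $|Z|<L$, and let $P\in Z$.
Some function in $W_{4w}$ vanishes on $Z\setminus\{P\}$ and not at $P$.
\end{lemma}
\begin{proof}
Let $U$ be the space of linear combinations of the $Y_v$ that vanish on $Z$ when $h=1$.
It has codimension less than $L$ in their span.
By Lemma~\ref{curve}, no homogeneous prime of dimension at least $2$ contains $U$.
As $\FF$ is infinite, we can choose $f_1,\ldots,f_{w-1}\in U$ one at a time, each outside those minimal primes of its predecessors that have dimension at least $2$.
Then $\dim\mathcal R/(f_1,\ldots,f_{w-1})\le1$.
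Since the $Y_v$ have no common zero, there is a linear combination $f_0$ of them such that $\mathcal R/(f_0,\ldots,f_{w-1})$ is finite dimensional.
In particular $f_0$ vanishes nowhere on $Z$.
By the graded Nakayama lemma, $\mathcal R$ is generated as a module over $\FF[f_0,\ldots,f_{w-1}]$ by homogeneous elements of degree at most some $d_0$.

Fix $e$ with $2^e\ge d_0$.
For $P'\in Z$, the local ring of $X$ at $P'$, modulo the $2^e$-th powers of the elements of its maximal ideal, is
\[
\Lambda_{P'}=\FF[g_1,\ldots,g_{w-1}]/(g_1^{2^e},\ldots,g_{w-1}^{2^e}).
\]
Let $\tau=(g_1\cdots g_{w-1})^{2^e-1}$.
By the Chinese remainder theorem, some $f\in\mO_X$ equals $\tau$ in $\Lambda_P$ and $0$ in every other $\Lambda_{P'}$.

For some $d\ge w2^e$, the function $f$ is obtained by setting $h=1$ in an element of $\mathcal R$ of degree $d$.
Expand this element in the module generators.
A term divisible by some $f_j^{2^e}$ with $j\ge1$ is zero in every $\Lambda_{P'}$.
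Every other term is divisible by $f_0^{d-w2^e}$.
So $f=f_0^{d-w2^e}f'$ in every $\Lambda_{P'}$, where $f'$ comes from an element of degree $w2^e$ and hence lies in $W_{w2^e}$.

Now $f_0$ is a unit in each $\Lambda_{P'}$, and $\tau$ is annihilated by the maximal ideal.
So $f'$ is a nonzero scalar multiple of $\tau$ in $\Lambda_P$, and is zero in the other $\Lambda_{P'}$.
By Eq.~\eqref{expand}, the coefficient of $\tau$ in the image of $f'$ in $\Lambda_{P'}$ is $(\Car^ef')(P')^{2^e}$.
Thus $\Car^ef'$ has the required zeros, and it lies in $W_{4w}$ by Lemma~\ref{cartierX}.
\end{proof}

\subsection{Decoding Random Errors}

A subspace of $\FF^\Omega$ that is closed under entrywise $2^j$-th powers has a basis over $\FF_{2^j}$, by uniqueness of the reduced row echelon form.
So we can define a binary code $\mA$, the {\bf check code}, by
\begin{align}
\label{defA}
\mA\otimes\FF=\operatorname{span}\{f^{2^i}:\ f\in\mW_{24w},\ i\ge0\}.
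\end{align}
It contains $\onev$, and by Lemma~\ref{separate} its dual has distance at least $L$.

Let $\sigma$ be the automorphism of $\mO_X$ that raises scalars to the $q$-th power and fixes the generators.
It preserves each $W_\omega$.
For $P\in\Omega$, let $P^q\in\Omega$ be the point $v\mapsto P(v)^q$.
Then
\begin{align}
\label{twist}
f(P)^q=(\sigma f)(P^q).
\end{align}
The map $P\mapsto P^Q$ is the action of $t\in\Gamma$.
So each $\mW_\omega$ is closed under $Q$-th powers and has a basis over the fixed field $\FF_Q$.

Call $E\subseteq\Omega$ {\bf separable} if, for every $P\in\Omega$, some function in $\mW_{12w}$ vanishes on $E\setminus\{P\}$ and not at $P$.
Subsets of a separable set are separable.
The decoder below is the error locating algorithm of Refs.~\cite{Pellikaan,SSV}.
To analyze it we use Talagrand's inequality for control by two points~\cite[Thm.~3.1.1]{Talagrand}: for an event $\mathcal F$ in a product probability space,
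\begin{align}
\label{tal}
\Pr_x\Bigl[\min_{y,y'\in\mathcal F}\#\{i:\ x_i\ne y_i,\ x_i\neq y'_i\}\ge r\Bigr]\le\frac{2^{-r}}{\Pr[\mathcal F]^2}.
\end{align}

\begin{lemma}
\label{decode}
A binary vector with separable support can be recovered from its $\mA$-syndrome by linear algebra over $\FF_Q$.
If $E$ contains each point of $\Omega$ independently with probability $p\le\kappa/2$, then
\[
\Pr[E\ \text{is not separable}]\le8N\kappa^{-2}\,2^{-L}.
\]
\end{lemma}
\begin{proof}
Let $\be$ have separable support $E$.
For $f,f'\in\mW_{12w}$ we have $ff'\in\mA\otimes\FF$, so the syndrome determines $\sum_{P\in E}f(P)f'(P)$.
Compute the space of $f$ for which this sum is zero for all $f'$.
Separability at the points of $E$ shows that this is the space of $f\in\mW_{12w}$ that vanish on $E$.
Separability at the other points shows that its set of common zeros is exactly $E$.

For the second claim, let $\mathcal F_P$ be the family of sets $E$ such that some function in $\mW_{4w}$ vanishes on $E$ and not at $P$.
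By Lemma~\ref{dimW}, the functions in $\mW_{4w}$ that vanish on a given $E$ form a space of dimension at least $\kappa N-|E|$.
So $E\in\mathcal F_P$ for at least $\kappa N-|E|$ points $P$.
Averaging over $E$ and using the transitivity of $\Gamma$ gives $\Pr[\mathcal F_P]\ge\kappa-p\ge\kappa/2$ for every $P$.

By Eq.~\eqref{tal}, except with probability $4\kappa^{-2}2^{-(L-1)}$ we have $E\subseteq E_1\cup E_2\cup Z$ with $E_1,E_2\in\mathcal F_P$ and $|Z|\le L-2$.
Multiply the two functions that witness $E_1,E_2\in\mathcal F_P$ by the function that Lemma~\ref{separate} gives for $Z\cup\{P\}$.
The product lies in $\mW_{12w}$, vanishes on $E\setminus\{P\}$, and is nonzero at $P$.
A union bound over $P$ finishes the proof.
\end{proof}

\section{A Nearly Self-Dual Partner}
\label{partner}

We now place $\Omega$ on a second variety, which has $m$ coordinate axes.
Each Frobenius twist in Eq.~\eqref{defA} will grow slowly along all axes but one.
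The partner code consists of functions whose growth exponent, averaged over the axes, is just below $1/2$.
A product of two such functions with a few twists then has exponent less than $1$ along some axis, and the residue theorem on that axis makes it sum to zero.

\subsection{A Cyclic Family}

Take variables $u_1,\ldots,u_m$, with indices modulo $m$, and specialize $\phi$ to
\begin{align}
\phi=\psi_m\circ\cdots\circ\psi_1,\qquad\psi_j(x)=x^{q^3}+u_jx^{q^2}.
\end{align}
Let $\mO_Y=\mO_X\otimes_{\FF[g]}\FF[u]$, with spectrum $Y$ and projection $\pi:Y\to X$.
This is a finite \'etale Galois algebra over $\FF[u]$ with group $\Gamma$, and its fiber over $u=0$ is $\Omega$.

Put $x_v^{(0)}=x_v$ and $x_v^{(j)}=\psi_j(x_v^{(j-1)})$.
Then $x_v^{(m)}=x_{tv}$, so this sequence is periodic in $j$.
For $v\ne0$ all of its terms are invertible, since each divides the next.
The map $v\mapsto x_v^{(1)}$ is a level structure for $\psi_1\circ\psi_m\circ\cdots\circ\psi_2$.
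So there is a morphism
\[
\varsigma:Y\to Y,\qquad(u_1,\ldots,u_m;x)\mapsto(u_2,\ldots,u_m,u_1;x^{(1)}),
\]
which acts on $\Omega$ by $P\mapsto P^{q^3}$.
Extend $\sigma$ to $\mO_Y$ by fixing the $u_j$.
Eq.~\eqref{twist} holds for $f\in\mO_Y$ as well, and gives
\begin{align}
\label{shift}
f^{q^{3j}}=(\sigma^{3j}f)\circ\varsigma^j\quad\text{on }\Omega .
\end{align}

At a valued point of $\mO_Y$ let $\mu_j=\max(1,|u_j|)$.
For $a\in\mathbb R_{\ge0}^m$ define
\[
H(a)=\Bigl\{f\in\mO_Y:\ |f|\le\prod_j\mu_j^{a_j}\ \text{at every valued point}\Bigr\}.
\]
Let $\mH\subseteq\FF^\Omega$ be the restriction to $\Omega$ of $\sum_{a\in\Delta}H(a)$, where
\[
\Delta=\Bigl\{a\in[0,1-m^{-2}]^m:\ \sum_ja_j\le\frac m2-4\Bigr\}.
\]
The space $\mH$ contains $\onev$.
Since $\Delta$ is invariant under cyclic shifts, Eq.~\eqref{shift} shows that $\mH$ is closed under $q^3$-th powers.
It therefore has a basis over $\FF_{q^3}$.

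\begin{lemma}
\label{dimH}
$\dim\mH\ge\bigl(\frac12-O(m^{-1/2})\bigr)N$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Fix a valued point, and put $\mu=\max_j\mu_j$ and $\nu=\mu^{1/(q-1)}$.
If $|x|^{q^2}>\nu$, then $|\psi_j(x)|=|x|^{q^3}>|x|$.
If $0<|x|<\nu^{-1}$, then $|\psi_j(x)|\le\mu|x|^{q^2}<|x|$.
By periodicity, for $v\neq0$,
\begin{align}
\label{sizeY}
\nu^{-1}\le|x_v^{(j)}|\le\nu^{1/q^2}.
\end{align}
In particular, every function lies in some $H(a)$.

Replace each $u_j$ by $u_j+s_j$ with $|s_j|\le\rho<\nu^{-2}$.
This does not change the $\mu_j$.
Call the new polynomials $\psi_{j,s}$.
The level structure extends as $x_v^{(j)}+\delta_v^{(j)}$ if
\[
\delta_v^{(j)}=\psi_{j,s}(\delta_v^{(j-1)})+s_j(x_v^{(j-1)})^{q^2}\quad(1\le j\le m),\qquad\delta^{(0)}_{tv}=\delta^{(m)}_v .
\]
On $\FF_q$-linear families of power series of norm at most $\rho\nu<\nu^{-1}$, this is a fixed point equation for a contraction with ratio $\mu(\rho\nu)^{q^2-1}<1$.
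As in Lemma~\ref{cartierX}, the valued point extends over the polydisc.
Lemma~\ref{tools}(b) gives $|\Car f|^2\le\nu^{2m}\prod_j\mu_j^{a_j}$ for $f\in H(a)$.
Using $\mu\le\prod_j\mu_j$ and iterating,
\[
\Car^eH(a)\subseteq H\Bigl(2^{-e}a+\frac{2m}{q-1}\onev\Bigr).
\]

Fix $v\ne0$ and put $z_j=x_v^{(j)}$ for $1\le j\le m$.
The matrix $\partial z_j/\partial u_i$ is diagonal with invertible entries $(x_v^{(j-1)})^{q^2}$, so the $z_j$ are coordinates.
Since $|z_j|\le\nu$ and $3m/(q-1)\le m^{-2}$,
\begin{align}
\label{down}
\Car^e\bigl(z^\beta H(2^ea)\bigr)\subseteq H(a+m^{-2}\onev)\qquad(0\le\beta_i<2^e).
\end{align}

Let $\Delta'$ be the set of $a\in[0,1-2m^{-2}]^m$ with $\sum_ja_j\le m/2-5$, so that $\Delta'+m^{-2}\onev\subseteq\Delta$.
Choose $N$ elements of $\mO_Y$ that are independent over $\FF[u]$, say all in $H(a^0)$, and multiply them by the monomials $u^\alpha$ with $\alpha+a^0\in2^e\Delta'$.
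This shows that, as $e\to\infty$,
\[
\dim\sum_{a\in\Delta'}H(2^ea)\ge N\,2^{em}(\vol\Delta'-o(1)).
\]
By Eq.~\eqref{down} and Lemma~\ref{tools}(a), $\dim\sum_{a\in\Delta}H(a)\ge N\vol\Delta'$.
By the Berry-Esseen theorem, a sum of $m$ independent uniform variables on $[0,1]$ is at most $m/2-5$ with probability $\frac12-O(m^{-1/2})$.
Shrinking the cube removes volume at most $2/m$.
So $\vol\Delta'\ge\frac12-O(m^{-1/2})$.

It remains to show that a function $f\in H((1-m^{-2})\onev)$ that vanishes on $\Omega$ is zero.
Let $Y^{[j]}$ be the part of $Y$ where $u_{j+1}=\cdots=u_m=0$, so that $Y^{[0]}=\Omega$.
If $f$ vanishes on $Y^{[j-1]}$, then its restriction to $Y^{[j]}$ is divisible by $u_j$.
Apply Lemma~\ref{tools}(c) on $Y^{[j]}$, with $|u_j|=B=2$ and $|u_i|=1$ for $i<j$.
We find that $f$ vanishes on $Y^{[j]}$, and by induction $f=0$.
\end{proof}

\subsection{Orthogonality}

\begin{lemma}
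\label{ortho}
$\sum_{P\in\Omega}a_Pc_Pc'_P=0$ for all $a\in\mA^{\wedge5}$ and $c,c'\in\mH$.
\end{lemma}
\begin{proof}
For $1\le l\le m$, let the $l$-th {\bf axis} be the smooth curve in $Y$ on which $u_i=0$ for all $i\ne l$, and write $u=u_l$.
On this curve
\[
\phi(x)=x^Q+u^{q^{3(m-l)}}x^{q^{w-1}} .
\]
So at each place over $u=\infty$,
\begin{align}
\label{axis}
M=|u|^{q^{3(m-l)}/(q^{w-1}-1)} .
\end{align}

We first claim that if $f$ is regular on an axis and $|f|\le|u|^{1-2/m}$ at all places over $\infty$, then $\sum_{P\in\Omega}f(P)=0$.
The group $\Gamma$ permutes these places transitively, so they share a ramification index $e$ and a value of $\ord(du)$.
By Lemma~\ref{size}, $M=|y_v|$ for some $v$.
Eq.~\eqref{axis} then shows that the odd number $q^{w-1}-1$ divides $e$, so $e\ge m$.
The form $du$ has no other zeros or poles, and its divisor has degree at least $-2$ on each component of the complete curve.
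Hence $\ord(du)\ge-2$.
It follows that $f\,du/u$ has order at least $2e/m-2\ge0$ over $\infty$.
Its only poles are at points $P\in\Omega$, with residues $f(P)$.
The residue theorem proves the claim.

By Eqs.~\eqref{defA} and~\eqref{shift}, $\mA\otimes\FF$ is spanned by the restrictions to $\Omega$ of the functions
\begin{align}
\label{gens}
(f\circ\pi\circ\varsigma^j)^{2^i},\qquad f\in W_{24w},\quad j\ge0,\quad2^i<q^3 .
\end{align}
The map $\varsigma^j$ carries the $l$-th axis to the $(l-j)$-th axis and preserves $u$.
Unless $l\equiv j+1\pmod m$, Eq.~\eqref{axis} bounds the function \eqref{gens} at infinity on the $l$-th axis by a power of $|u|$ with exponent
\[
24w\cdot q^3\cdot\frac{q^{3(m-2)}}{q^{3m-1}-1}\le\frac{48w}{q^2}\le\frac1{5m}.
\]

By linearity, it suffices to consider a product of five functions of the form \eqref{gens} with one function from $H(a)$ and one from $H(a')$, where $a,a'\in\Delta$.
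The five functions exclude at most five axes.
Since $\sum_l(a_l+a'_l)\le m-8$, one of the remaining axes has
\[
a_l+a'_l\le\frac{m-8}{m-5}\le1-\frac3m .
\]
On that axis the whole product is bounded at infinity by $|u|^{1-2/m}$, and the claim applies.
\end{proof}

\section{Distillation Protocols}
\label{protocols}

\subsection{$T$-to-$T$ Distillation}

We can now assemble the code.

\begin{theorem}
\label{main}
Let $m$ be sufficiently large, let $w,q,Q$ be as in Eq.~\eqref{param}, and put $p_0=\frac12(wQ)^{-w}$.
For every sufficiently large power $L$ of $q$, there is a binary triorthogonal code $[[n,k,d]]$ with
\[
\frac nk\le3+O\left(\frac{\log m}{\sqrt m}\right),\qquad\frac14L^{w^2}\le n\le2L^{w^2},\qquad d\ge L ,
\]
where the implied constant is absolute.
The code has a decoder which, for independent $Z$ errors of any probability $p\le p_0$, finds the error exactly with probability at least $1-2^{-L/2}$.
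Given bases of the classical codes used, the decoder runs in time polynomial in $n$.
\end{theorem}
\begin{proof}
Choose $\ell$ with $q^{\deg\ell}=L$, and let $\mA$ be the check code.
Apply Lemma~\ref{descent} to $\mA'=\mA^{\wedge5}$ and the code $\mH\cap\FF_{q^3}^\Omega$, whose field has odd degree $3b=O(\log m)$.
Lemmas~\ref{dimH} and~\ref{ortho} verify the hypotheses.
We obtain a binary code $\mD\ni\onev$ such that $\mA^{\wedge5}\wedge\mD^{\wedge2}$ is even and
\[
\dim\mD\ge\left(\frac12-O\left(\frac{\log m}{\sqrt m}\right)\right)N .
\]

Since $N\le L^{w^2}$, we have $N(1-1/m)^{L-1}<1$ for large $L$.
Lemma~\ref{double} now gives a code with $n=2N-k$ and the stated parameters.
Take $\mE$ in that lemma to be the family of separable sets.
The support of $\be$ is a random set as in Lemma~\ref{decode}, and the support of $\be'$ can be viewed as a subset of such a set.
So decoding fails with probability at most $16L^{w^2}\kappa^{-2}2^{-L}$, which is below $2^{-L/2}$ for large $L$.
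\end{proof}

The protocol is that of Ref.~\cite{BH}, with postselection replaced by error correction as in Refs.~\cite{HH,WHY}.
\begin{itemize}
\item[{\bf 1.}] Apply the Clifford operator $TXT^\dagger$ to each input with probability $1/2$.
An input of infidelity $p$ becomes $\ket T$ with a $Z$ error of probability $p$~\cite{BK}.
\item[{\bf 2.}] Prepare the logical state $\ket+^{\otimes k}$.
Consume the $n$ inputs to apply $T^{\otimes n}$, and apply the diagonal Clifford correction.
\item[{\bf 3.}] Measure the $X$-stabilizers, run the decoder, undo the $Z$ error that it reports, and invert the encoding.
\end{itemize}
The output is exactly $\ket T^{\otimes k}$ whenever the decoder succeeds.

\begin{corollary}
\label{rate}
For every $\eta>0$ there is $p_0>0$ with the following property.
For every $p\le p_0$ and $\epsilon>0$, a stabilizer protocol without postselection turns $n\le(3+\eta)k$ states of infidelity $p$ into a state within trace distance $\epsilon$ of $\ket T^{\otimes k}$.
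For fixed $\eta$, the block size $n$ is polynomial in $\log(1/\epsilon)$.
Moreover, Eq.~\eqref{intro} holds.
\end{corollary}
\begin{proof}
Choose $m$ so that $n/k\le3+\eta$, and take the smallest admissible $L\ge2\log_2(1/\epsilon)$.

For the rate, note that consecutive admissible lengths have a bounded ratio.
Given $n_0$ inputs, split them into blocks of length $\Theta(\sqrt{n_0})$.
The fraction of unused inputs and the total error both tend to zero, so $R(p)\ge1/3-O(m^{-1/2}\log m)$ whenever $p\le p_0$.
Since $\log(1/p_0)=O(m^2\log m)$, we may take $m$ of order $(\log(1/p)/\log\log(1/p))^{1/2}$.
\end{proof}

\subsection{Controlled-$S$ and Toffoli Gates}

A controlled-$S$ gate can be made from three $T$ gates, and a Toffoli or $CCZ$ gate from four $T$ gates and a measurement~\cite{JonesToffoli}.
So Corollary~\ref{rate} gives these states to arbitrary accuracy, at fixed input noise, using $9+\eta$ and $12+\eta$ noisy $T$ states per output.
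The second figure replaces the count of about $3d$ at order $d$ in Ref.~\cite{HH} by a constant.

The same codes distill $CCZ$ states from noisy $CCZ$ states with $3+\eta$ inputs per output.
Indeed, by Eq.~\eqref{triple}, transversal $CCZ$ across three code blocks acts as logical $CCZ^{\otimes k}$~\cite{PR}.
Twirling each input by its three Clifford stabilizers leaves only $Z$ errors.
Within one block these errors are independent and have probability at most $p$.
Decoding the blocks separately therefore fails with probability at most $3\cdot2^{-L/2}$.

\subsection{Quantitative Values}

These results are asymptotic.
The threshold that we prove is $p_0=\exp(-O(\eta^{-4}\log^5(1/\eta)))$, and the block length is a power of $\log(1/\epsilon)$ with exponent $9m^2$, so the codes do not compete with the small codes of Ref.~\cite{HH} at practical sizes.
Our lower bound on the distance is a small power of $n$, weaker than the linear distance of Ref.~\cite{SJ}, and the threshold relies on the independence of the input errors.
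We do not show that linear distance is possible at rates near $1/3$, and we do not prove an upper bound on $R(p)$.

\end{document}
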